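# A short proof of the gradient flow theorem for the porous medium equation with fractional pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisini, Mainini and Segatti constructed solutions of $\partial_tu=\operatorname{div}(u\nabla(-\Delta)^{-s}u)$ by minimizing movements in the Wasserstein space, and proved energy dissipation and sharp $L^p$ decay rates. We give a short proof of their full theorem. All the regularity and decay estimates come from one inequality for a single time step, obtained by translating a small amount of mass. The proof uses no flow interchange, Sobolev inequality, De Giorgi or Moser iteration, or variational interpolation. It also gives an $L^\infty$ decay estimate for the scheme itself, stronger convergence, and equality in the energy inequality.

## 1. The theorem

Let $d\ge1$ and $0<s<\min\{1,d/2\}$, and put
$$\alpha=1+\frac{2(1-s)}d .$$
With $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, write
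$$\langle f,g\rangle_\sigma=(2\pi)^{-d}\int|\xi|^{2\sigma}\hat f\,\overline{\hat g}\,d\xi,\qquad [f]_\sigma^2=\langle f,f\rangle_\sigma ,$$
so that $[\,\cdot\,]_\sigma$ is the norm of $\dot H^\sigma(\mathbb R^d)$. Let $K(x)=C_{d,s}|x|^{2s-d}$ be the Riesz kernel, with $\hat K=|\xi|^{-2s}$. The equation is
$$\partial_tu=\operatorname{div}(u\nabla v),\qquad v=K*u,\qquad u(0)=u_0 .$$

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the quadratic Wasserstein distance $W$. Define
$$\mathcal F(u)=\tfrac12[u]_{-s}^2,\qquad \mathcal H(u)=\int u\log u\,dx .$$
We identify a measure with its density. If $u$ has no density, $\mathcal H(u)$ and the $L^p$ norms $\|u\|_p$ are $+\infty$. We use the convention $\infty^{-\alpha}=0$.

Let $G_t$ be the heat kernel, with $G_0=\delta_0$. Fix any function $\omega(\tau)\ge0$ that tends to $0$ as $\tau\to0$. The minimizing movement scheme [JKO] with step $\tau>0$ is
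$$u_\tau^0=G_{\omega(\tau)}*u_0,\qquad u_\tau^k\in\operatorname*{argmin}_{u\in\mathcal P_2}\Big\{\mathcal F(u)+\frac1{2\tau}W^2(u,u_\tau^{k-1})\Big\}\quad(k\ge1).\tag{1}$$
Set $u_\tau(t)=u_\tau^k$ for $t\in[(k-1)\tau,k\tau)$, and $v_\tau=K*u_\tau$. The scheme of [LMS] is the case $\omega(\tau)=1/|\log\min\{\tau,1/2\}|$.

**Theorem.** *Let $u_0\in\mathcal P_2\cap\dot H^{-s}$.*

**(i)** *For every $\tau>0$, the scheme (1) has a unique solution.*

**(ii)** *Every sequence $\tau_n\to0$ has a subsequence along which $u_{\tau_n}(t)\to u(t)$ narrowly for all $t\ge0$, where $u\in AC^2([0,\infty);(\mathcal P_2,W))$ and $u(0)=u_0$. Put $v=K*u$. For $0<a<b<\infty$ we have $u\in L^2((a,b);H^{1-s})$, $\nabla v\in L^2((a,b)\times\mathbb R^d)$, and*
$$u_{\tau_n}\to u,\qquad \nabla v_{\tau_n}\to\nabla v\qquad\text{strongly in }L^2((a,b)\times\mathbb R^d).$$
*If $\mathcal H(u_0)<\infty$, one may take $a=0$.*

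*Every such limit $u$ has the following properties.*

**(iii)** *For all $\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d)$,*
$$\int_0^\infty\!\!\int(\partial_t\varphi-\nabla\varphi\cdot\nabla v)\,u\,dx\,dt=0 .$$

**(iv)** *For all $t\ge0$,*
$$\mathcal F(u(t))+\int_0^t\!\!\int|\nabla v|^2u\,dx\,dr=\mathcal F(u_0).$$

**(v)** *There is an explicit $\kappa=\kappa(d,s)>0$ such that, for $1\le p\le\infty$ and $t>0$,*
$$\|u(t)\|_p\le(\kappa t)^{-(1-\frac1p)\frac d{d+2(1-s)}} .$$
*In particular $\mathcal H(u(t))<\infty$. The same bound holds for $u_\tau(t)$, for every $\tau>0$.*

**(vi)** *For $t>0$ and $1\le p\le\infty$, we have $\mathcal H(u(t))\le\mathcal H(u_0)$ and $\|u(t)\|_p\le\|u_0\|_p$.*

Here $u\in AC^2$ means that $W(u(a),u(b))\le\int_a^bm\,dt$ for some $m\in L^2(0,\infty)$ and all $0\le a<b$.

### Previous results

Caffarelli and Vázquez [CV] constructed weak solutions. The $L^1$–$L^\infty$ smoothing effect is due to Caffarelli, Soria and Vázquez [CSV]; see also [BIK]. The gradient flow theorem is Theorem 1.1 of Lisini, Mainini and Segatti [LMS]. It is the statement above for their choice of $\omega$, with three differences:

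- in (ii), $u_{\tau_n}$ converges locally in space and $\nabla v_{\tau_n}$ converges weakly;
- (iv) is an inequality;
- (v) concerns the limit only. Their discrete decay estimates require $p<\infty$ and contain a remainder depending on $u_\tau^0$.

Later work extends the construction to nonlinear mobilities [CN], Lévy-type pressures [FPS] and anisotropic kernels [CGPS], again by flow interchange [MMS]. The most recent of these, [CGPS], obtains energy dissipation by variational interpolation and $L^\infty$ decay by adapting the De Giorgi iteration of [LMS]. It starts the scheme from $u_0$ itself, but assumes $\mathcal H(u_0)<\infty$ to obtain a weak solution. I know of no earlier proof of the full theorem that is simpler than the one in [LMS].

### What is new

The main contribution is the proof, which rests on the one-step inequality (5) and its consequence
$$\|u_\tau^k\|_\infty^{-\alpha}\ge\|u_\tau^{k-1}\|_\infty^{-\alpha}+\kappa\tau .$$
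The three improvements over [LMS], and the freedom to take $\omega=0$, come out of the same argument.

| Task | Method in [LMS] | Method here |
|---|---|---|
| Regularity, entropy and $L^p$ bounds | Flow interchange with linear and nonlinear diffusion semigroups | One elementary variation |
| Euler–Lagrange equation | Variation by diffeomorphisms in fractional Sobolev spaces | The same elementary variation |
| $L^p$ and $L^\infty$ decay | Stroock–Varopoulos and Sobolev inequalities, Euler error estimates, a second scheme, De Giorgi iteration; $d=1$ treated separately | One truncation and Chebyshev's inequality |
| Compactness | Cutoffs, compact embeddings, interpolation | Splitting into low and high frequencies |
| Energy dissipation | Variational interpolation | Plancherel's theorem |

Several ingredients have precedents. Moving a small amount of mass is Frostman's variation from potential theory; see [BCLR, CDM] for its use with interaction energies. The Jacobian equation was used to bound JKO steps for Keller–Segel and Fokker–Planck equations in [CS, DS]. The lower bound (11) is an integrated form of the nonlinear maximum principle of [CC, CVi]. The preliminary bound $\tau[u]_{1-s}^2\le d$ in Step 2 also appears in [CGPS]. The proof of (iv) is the classical Hilbert space chain rule, written in Fourier variables.

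## 2. Classical facts

We use the following textbook facts. None of them concerns the equation or the scheme.

**(A) Riesz energy** [La]. For a finite measure $\mu\ge0$, the potential $K*\mu$ is locally integrable, with Fourier transform $|\xi|^{-2s}\hat\mu$, and $[\mu]_{-s}^2=\int K*\mu\,d\mu\in[0,\infty]$. Hence, if $\mu$ has finite energy, so do its translates and all measures $0\le\nu\le C\mu$. For two such measures of finite energy,
$$\int K*\mu\,d\nu=\langle\mu,\nu\rangle_{-s}.\tag{2}$$
These identities follow from $K=\Gamma(s)^{-1}\int_0^\infty t^{s-1}G_t\,dt$ and Fubini's theorem.

**(B) The Gagliardo form** [DPV, §3]. Note that $d\alpha=d+2(1-s)$. For real $f,g\in H^{1-s}$,
$$\langle f,g\rangle_{1-s}=c\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{d\alpha}}\,dx\,dy,\qquad \frac1c=2\int\frac{1-\cos z_1}{|z|^{d\alpha}}\,dz .\tag{3}$$
A function $f\in L^2$ lies in $H^{1-s}$ exactly when the double integral with $g=f$ is finite. So composition with a Lipschitz function vanishing at $0$ preserves $H^{1-s}$. With $B_1$ the unit ball, we set
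$$\kappa=\frac cd\Big(\frac{|B_1|}4\Big)^\alpha .$$

**(C) The space $\mathcal P_2$** [AGS, Vi]. Optimal plans exist, $W$ is narrowly lower semicontinuous, and $W^2(\cdot,g)$ is convex under linear interpolation. Bounded sets of $\mathcal P_2$ are narrowly relatively compact. On such sets, $\mathcal H$ is bounded below, and $\mathcal H$ and $\|\cdot\|_p$ for $1<p\le\infty$ are narrowly lower semicontinuous.

**(D) Change of variables** (Alexandrov; McCann [Mc, §4]; see [Vi, Theorem 4.8]). A convex function $\Phi:\mathbb R^d\to\mathbb R$ has a second-order Taylor expansion at almost every point, with Hessian $D^2\Phi\ge0$. If $\nabla\Phi$ pushes a probability density $u$ forward to a probability density $g$, then
$$u=g(\nabla\Phi)\det D^2\Phi\qquad u\text{-a.e.}$$

## 3. One step of the scheme

Fix $g\in\mathcal P_2$ and $\tau>0$. Narrow convergence implies pointwise convergence of Fourier transforms, so $\mathcal F$ is narrowly lower semicontinuous by Fatou's lemma. It is finite on Gaussians. By (C), the functional
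$$\mathcal F+\frac1{2\tau}W^2(\cdot,g)$$
has a minimizer in $\mathcal P_2$. The minimizer is unique because $\mathcal F$ is strictly convex on its domain. **This proves (i).**

In this section $u$ denotes this minimizer, and $v=K*u$.

**Lemma 1.** *We have $u\in H^{1-s}$ and $\nabla v\in L^2$. There is a convex function $\Phi:\mathbb R^d\to\mathbb R$ such that $T=\nabla\Phi$ is an optimal map from $u$ to $g$, and*
$$T(x)=x+\tau\nabla v(x)\qquad u\text{-a.e.}\tag{4}$$
*Put $J=\det D^2\Phi$. If $f\in H^{1-s}$ and $0\le f\le Cu$ for some constant $C$, then*
$$\boxed{\ \tau\langle u,f\rangle_{1-s}\le d\int f\,\big(1-J^{1/d}\big)\,dx .\ }\tag{5}$$

Formally, (5) is the divergence of (4) combined with the arithmetic–geometric mean inequality. Second differences make this rigorous without any regularization of the problem.

*Proof.* Let $\gamma$ be an optimal plan from $u$ to $g$, and put
$$\psi(x)=\tfrac12|x|^2+\tau v(x).$$

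**Step 1: translate a little mass.** Fix $h\in\mathbb R^d$, a Borel set $A\subset\mathbb R^d\times\mathbb R^d$ and $\varepsilon\in(0,1)$. Modify $\gamma$ by moving its part $\varepsilon\gamma|_A$ from $(x,y)$ to $(x+h,y)$. The new plan has marginals $u+\varepsilon(\mu_h-\mu)$ and $g$, where $\mu\le u$ is the first marginal of $\gamma|_A$ and $\mu_h$ is its translate by $h$.

By (A), $\mu$ and $\mu_h$ have finite energy. Since $\mathcal F$ is quadratic, minimality and (2) give
$$0\le\varepsilon\int_A\Big(v(x+h)-v(x)+\frac{|x+h-y|^2-|x-y|^2}{2\tau}\Big)d\gamma+\frac{\varepsilon^2}2[\mu_h-\mu]_{-s}^2 .$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. As $A$ is arbitrary, for each $h$ we obtain
$$\psi(x+h)\ge\psi(x)+y\cdot h\qquad\text{for }\gamma\text{-a.e. }(x,y).\tag{6}$$

**Step 2: regularity.** Consider the discrete Laplacian
$$\Delta_\varepsilon\psi(x)=\varepsilon^{-2}\sum_{i=1}^d\big(\psi(x+\varepsilon e_i)+\psi(x-\varepsilon e_i)-2\psi(x)\big).$$
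The symbol of $-\Delta_\varepsilon$ is $q_\varepsilon(\xi)=2\varepsilon^{-2}\sum_i(1-\cos\varepsilon\xi_i)$. It satisfies $0\le q_\varepsilon\le|\xi|^2$ and $q_\varepsilon\to|\xi|^2$ as $\varepsilon\to0$. For any measure $0\le f\le Cu$, formula (2) gives
$$\int\Delta_\varepsilon\psi\,df=d\,f(\mathbb R^d)-\frac\tau{(2\pi)^d}\int q_\varepsilon|\xi|^{-2s}\hat u\,\overline{\hat f}\,d\xi .\tag{7}$$
Adding (6) over $h=\pm\varepsilon e_i$ shows that $\Delta_\varepsilon\psi\ge0$ $u$-a.e. Taking $f=u$ in (7) and applying Fatou's lemma, we get $\tau[u]_{1-s}^2\le d$.

Since also $|\hat u|\le1$, the measure $u$ has a density in $H^{1-s}$. Moreover $\|\nabla v\|_2=[u]_{1-2s}<\infty$, because $-s<1-2s<1-s$.

**Step 3: the optimal map.** Let $\Phi$ be the supremum of all affine functions that lie below $\psi$ Lebesgue-a.e. Each of them lies below $\psi$ at every Lebesgue point of $\psi$. Hence $0\le\Phi\le\psi$ a.e. Being convex and finite a.e., $\Phi$ is finite everywhere.

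By (6) and Fubini's theorem, for $\gamma$-a.e. $(x,y)$ the function $z\mapsto\psi(x)+y\cdot(z-x)$ is one of these affine functions. Since $u$ has a density, we also have $\Phi(x)\le\psi(x)$, and $\Phi$ is differentiable at $x$, for $u$-a.e. $x$. Therefore
$$\Phi(x)=\psi(x)\quad\text{and}\quad y=\nabla\Phi(x)\qquad\text{for }\gamma\text{-a.e. }(x,y).$$
So $\gamma$ is induced by $T=\nabla\Phi$. The functions $\Phi$ and $\psi$ belong to $W^{1,1}_{\rm loc}$, so their gradients agree a.e. on $\{\Phi=\psi\}$. This gives (4).

**Step 4: the inequality.** The function $\Phi$ is convex, lies below $\psi$ a.e., and equals $\psi$ $u$-a.e. Thus, for each $\varepsilon$,
$$0\le\Delta_\varepsilon\Phi\le\Delta_\varepsilon\psi\qquad u\text{-a.e.}$$
By (D) and the arithmetic–geometric mean inequality, $\Delta_\varepsilon\Phi\to\operatorname{tr}D^2\Phi\ge dJ^{1/d}$ a.e. Fatou's lemma, followed by dominated convergence on the right side of (7), gives
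$$d\int fJ^{1/d}\,dx\le\lim_{\varepsilon\to0}\int f\,\Delta_\varepsilon\psi\,dx=d\int f\,dx-\tau\langle u,f\rangle_{1-s}.\qquad\blacksquare$$

We now test (5) with $(u-\lambda)_+$, with $u$, and with $u^p$.

**Lemma 2.** *The minimizer $u$ is bounded, and*
$$\|u\|_\infty^{-\alpha}\ge\|g\|_\infty^{-\alpha}+\kappa\tau,\tag{8}$$
$$\mathcal H(u)+\tau[u]_{1-s}^2\le\mathcal H(g),\tag{9}$$
$$\|u\|_p\le\|g\|_p\qquad(1<p<\infty).\tag{10}$$

*Proof.* Let $0<\lambda<\|u\|_\infty$ and $f=(u-\lambda)_+$. Then $f$ is admissible in (5), and $\int f>0$.

Choose $R$ with $|B_1|R^d=4/\lambda$. Since $u$ has mass one, $|\{u>\lambda/2\}|\le2/\lambda$. So every ball of radius $R$ contains a set of measure at least $2/\lambda$ on which $u\le\lambda/2$.

In formula (3) for $\langle u,f\rangle_{1-s}$ the integrand is nonnegative. Keep only the pairs with $u(x)>\lambda$, $u(y)\le\lambda/2$ and $|x-y|<R$. For these pairs $u(x)-u(y)\ge\lambda/2$ and $f(y)=0$, so
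$$\langle u,f\rangle_{1-s}\ge c\cdot\frac\lambda2\cdot\frac2\lambda\cdot R^{-d\alpha}\int f\,dx=d\kappa\lambda^\alpha\int f\,dx .\tag{11}$$

Put $\theta=\lambda/\|g\|_\infty$. Then $J\ge\theta$ a.e. on $\{u>\lambda\}$. This follows from (D) if $\|g\|_\infty<\infty$, and otherwise $\theta=0$. Combining (5) and (11) and dividing by $d\int f$, we get
$$\kappa\tau\lambda^\alpha\le1-\theta^{1/d}.$$
In particular $\theta<1$. Since $\alpha\ge1/d$, the right side is at most $1-\theta^\alpha$. Dividing by $\lambda^\alpha$ gives
$$\kappa\tau\le\lambda^{-\alpha}-\|g\|_\infty^{-\alpha}.$$
Letting $\lambda\uparrow\|u\|_\infty$ proves that $u$ is bounded and that (8) holds.

For (9) and (10) we may assume that the right side is finite. Then $g$ has a density, and (D) gives $J>0$ and $1/J=g(T)/u$, $u$-a.e. The inequality $\log z\le z-1$ yields
$$d\,(1-J^{1/d})\le\log\frac1J\le\frac{J^{1-p}-1}{p-1}.$$
Take $f=u$ in (5). Since $T$ pushes $u$ to $g$,
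$$\tau[u]_{1-s}^2\le\int u\log g(T)\,dx-\int u\log u\,dx=\mathcal H(g)-\mathcal H(u).$$
Finally take $f=u^p$, which is admissible because $u$ is bounded. By (3) and (5),
$$0\le(p-1)\tau\langle u,u^p\rangle_{1-s}\le\int u\,g(T)^{p-1}dx-\int u^p\,dx=\|g\|_p^p-\|u\|_p^p.\qquad\blacksquare$$

## 4. Passage to the limit

### The limit curve

Put $E=\mathcal F(u_0)$. By Jensen's inequality, convolution with $G_t$ does not increase $\mathcal F$, $\mathcal H$ or any $L^p$ norm. Also $W^2(u_\tau^0,u_0)\le2d\,\omega(\tau)$.

Let $m_\tau=W(u_\tau^k,u_\tau^{k-1})/\tau$ on $[(k-1)\tau,k\tau)$. Use $u_\tau^{k-1}$ as a competitor in (1) and sum over $k$. This gives
$$\mathcal F(u_\tau(t))\le E,\qquad\int_0^\infty m_\tau^2\,dt\le2E.\tag{12}$$
Hence $W(u_\tau(0),u_0)\to0$ and, for $0\le a<b$,
$$W(u_\tau(a),u_\tau(b))\le\int_a^{b+\tau}m_\tau\,dt\le\sqrt{2E(b-a+\tau)}.\tag{13}$$
In particular, the curves $u_{\tau_n}$ stay in a bounded subset of $\mathcal P_2$ on bounded time intervals.

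Pass to a subsequence along which $m_{\tau_n}\rightharpoonup m$ in $L^2(0,\infty)$ and $u_{\tau_n}(q)$ has a narrow limit $u(q)$ at every rational $q\ge0$. For any $t\ge0$, by (13), every narrow limit point of $u_{\tau_n}(t)$ lies within $\sqrt{2E|t-q|}$ of $u(q)$. Letting $q\to t$ shows that there is only one limit point, which we call $u(t)$.

Thus $u_{\tau_n}(t)\to u(t)$ narrowly for all $t$, and $u(0)=u_0$. By (13), $W(u(a),u(b))\le\int_a^bm\,dt$, so $u\in AC^2$.

### Proof of (v) and (vi)

Summing (8) gives $\|u_\tau^k\|_\infty^{-\alpha}\ge\kappa k\tau$. Therefore
$$\|u_\tau(t)\|_\infty\le(\kappa t)^{-1/\alpha},\tag{14}$$
and the same bound holds for $u(t)$ by (C). Every probability density $\rho$ satisfies
$$\|\rho\|_p\le\|\rho\|_\infty^{1-1/p},\qquad\mathcal H(\rho)\le\log\|\rho\|_\infty .$$
Since $1/\alpha=d/(d+2(1-s))$, this proves (v).

By Lemma 2, $\mathcal H(u_\tau(t))\le\mathcal H(u_0)$ and $\|u_\tau(t)\|_p\le\|u_0\|_p$ for $1<p\le\infty$. These bounds pass to the limit by (C). For $p=1$ we have $\|u(t)\|_1=1$. This proves (vi).

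### Proof of the rest of (ii)

Fix $0<a<b$ and let $\tau=\tau_n\le a/2$. Define $j$ and $k$ by $a\in[(j-1)\tau,j\tau)$ and $b\in[(k-1)\tau,k\tau)$. Summing (9) over the steps $j,\dots,k$ gives
$$\int_a^b[u_\tau(t)]_{1-s}^2\,dt\le\mathcal H(u_\tau^{j-1})-\mathcal H(u_\tau^k)\le C,\tag{15}$$
with $C$ independent of $n$. Indeed, the first entropy is bounded above by (14) at time $a-\tau\ge a/2$, and the second is bounded below by (C). If $\mathcal H(u_0)<\infty$, then (15) also holds for $a=0$, because $\mathcal H(u_\tau^0)\le\mathcal H(u_0)$.

Narrow convergence gives $\hat u_{\tau_n}(t,\xi)\to\hat u(t,\xi)$ for all $t$ and $\xi$, and these functions are bounded by $1$. By Fatou's lemma, $\int_a^b[u]_{1-s}^2\,dt\le C$. Hence $u\in L^2((a,b);H^{1-s})$.

Let $\sigma=0$ or $\sigma=1-2s$. In both cases $-d/2<\sigma<1-s$. So $|\xi|^{2\sigma}$ is locally integrable, and $u_{\tau_n},u\in L^2((a,b);\dot H^\sigma)$. Splitting at $|\xi|=R$, we find
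$$\int_a^b[u_{\tau_n}-u]_\sigma^2\,dt\le\int_a^b\!\!\int_{|\xi|\le R}|\xi|^{2\sigma}|\hat u_{\tau_n}-\hat u|^2\,d\xi\,dt+4C\,R^{-2(1-s-\sigma)}.$$
The first term on the right tends to $0$ as $n\to\infty$, by dominated convergence. Then let $R\to\infty$. The case $\sigma=0$ is the strong convergence of $u_{\tau_n}$, and the case $\sigma=1-2s$ is that of $\nabla v_{\tau_n}$. This proves (ii).

### Proof of (iii)

Let $\zeta\in C^2(\mathbb R^d)$ be bounded together with its first two derivatives. By (4) and Taylor's formula,
$$\Big|\int\zeta\,du_\tau^i-\int\zeta\,du_\tau^{i-1}+\tau\int\nabla\zeta\cdot\nabla(K*u_\tau^i)\,u_\tau^i\,dx\Big|\le\tfrac12\|D^2\zeta\|_\infty W^2(u_\tau^i,u_\tau^{i-1}).$$
With $0<a<b$ and $j,k$ as above, sum over $i=j+1,\dots,k$ and use (12):
$$\int\zeta\,\big(u_\tau(b)-u_\tau(a)\big)\,dx=-\int_{j\tau}^{k\tau}\!\!\int\nabla\zeta\cdot u_\tau\nabla v_\tau\,dx\,dt+O(\tau).$$
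Put $w=u\nabla v$. By (ii), $u_{\tau_n}\nabla v_{\tau_n}\to w$ in $L^1((a,b+1)\times\mathbb R^d)$. Since $j\tau\to a$ and $k\tau\to b$, we obtain
$$\int\zeta\,\big(u(b)-u(a)\big)\,dx=-\int_a^b\!\!\int\nabla\zeta\cdot w\,dx\,dt\qquad(0<a<b).\tag{16}$$
Now let $\varphi\in C_c^\infty((a,b)\times\mathbb R^d)$. Apply (16) on $[a,t]$ with $\zeta=\partial_t\varphi(t,\cdot)$, and integrate over $t\in(a,b)$. Fubini's theorem gives $\iint u\,\partial_t\varphi=\iint\nabla\varphi\cdot w$, which is (iii).

### Proof of (iv)

Apply (16) to the real and imaginary parts of $e^{-ix\cdot\xi}$. It shows that, for each $\xi$, the function $t\mapsto\hat u(t,\xi)$ is locally absolutely continuous on $(0,\infty)$, with derivative $i\xi\cdot\hat w$. Since $\widehat{\nabla v}=i\xi|\xi|^{-2s}\hat u$, it follows that, for $\xi\ne0$ and $0<a<b$,
$$\tfrac12|\xi|^{-2s}\big(|\hat u(b,\xi)|^2-|\hat u(a,\xi)|^2\big)=-\operatorname{Re}\int_a^b\hat w\cdot\overline{\widehat{\nabla v}}\,dt .$$
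By (ii), $\nabla v\in L^2((a,b)\times\mathbb R^d)$. By (v), $u$ is bounded on this set, so $w=u\nabla v$ lies in the same space. We may therefore integrate in $\xi$ and apply the theorems of Fubini and Plancherel:
$$\mathcal F(u(b))+\int_a^b\!\!\int|\nabla v|^2u\,dx\,dt=\mathcal F(u(a)).$$
By (12) and lower semicontinuity, $\mathcal F(u(a))\le\mathcal F(u_0)$. Since $u(a)\to u_0$ narrowly as $a\downarrow0$, we also have $\liminf_{a\downarrow0}\mathcal F(u(a))\ge\mathcal F(u_0)$. Letting $a\downarrow0$ gives (iv) by monotone convergence. The theorem is proved. $\blacksquare$

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BCLR] D. Balagué, J. A. Carrillo, T. Laurent, G. Raoul, Dimensionality of local minimizers of the interaction energy, *Arch. Ration. Mech. Anal.* 209 (2013).

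[BIK] P. Biler, C. Imbert, G. Karch, The nonlocal porous medium equation: Barenblatt profiles and other weak solutions, *Arch. Ration. Mech. Anal.* 215 (2015); arXiv:1302.7219.

[CC] A. Córdoba, D. Córdoba, A maximum principle applied to quasi-geostrophic equations, *Comm. Math. Phys.* 249 (2004).

[CDM] J. A. Carrillo, M. G. Delgadino, A. Mellet, Regularity of local minimizers of the interaction energy via obstacle problems, *Comm. Math. Phys.* 343 (2016); arXiv:1406.4040.

[CGPS] J. A. Carrillo, R. Guimarães, D. Padilla-Garza, R. Shu, A variational approach to an anisotropic nonlocal porous medium equation with drift, arXiv:2611.24677 (2026).

[CN] N.-P. Chung, Q.-H. Nguyen, Gradient flows of modified Wasserstein distances and porous medium equations with nonlocal pressure, arXiv:2205.08748.

[CS] J. A. Carrillo, F. Santambrogio, $L^\infty$ estimates for the JKO scheme in parabolic-elliptic Keller–Segel systems, *Quart. Appl. Math.* 76 (2018), 515–530.

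[CSV] L. Caffarelli, F. Soria, J. L. Vázquez, Regularity of solutions of the fractional porous medium flow, *J. Eur. Math. Soc.* 15 (2013).

[CV] L. Caffarelli, J. L. Vázquez, Nonlinear porous medium flow with fractional potential pressure, *Arch. Ration. Mech. Anal.* 202 (2011).

[CVi] P. Constantin, V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, *Geom. Funct. Anal.* 22 (2012).

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, *Bull. Sci. Math.* 136 (2012).

[DS] S. Di Marino, F. Santambrogio, JKO estimates in linear and non-linear Fokker–Planck equations, and Keller–Segel: $L^p$ and Sobolev bounds, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 39 (2022), 1485–1517.

[FPS] G. Foghem, D. Padilla-Garza, M. Schmidtchen, Gradient flow solutions for porous medium equations with nonlocal Lévy-type pressure, *Calc. Var. Partial Differential Equations* (2025); arXiv:2311.15340.

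[JKO] R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker–Planck equation, *SIAM J. Math. Anal.* 29 (1998).

[La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[LMS] S. Lisini, E. Mainini, A. Segatti, A gradient flow approach to the porous medium equation with fractional pressure, *Arch. Ration. Mech. Anal.* 227 (2018); arXiv:1606.06787.

[Mc] R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[MMS] D. Matthes, R. J. McCann, G. Savaré, A family of nonlinear fourth order equations of gradient flow type, *Comm. Partial Differential Equations* 34 (2009).

[Vi] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
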